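# Inverting a multivector with O(n) geometric products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shirokov's recursion computes the determinant, adjugate and characteristic polynomial of an element of the Clifford algebra $C\ell_{p,q}$, $n=p+q$, with $2^{\lceil n/2\rceil}-1$ geometric products. We show that $O(n)$ operations of the algebra and one scalar division suffice to invert any invertible element. The formula uses the generators as constants and has one free real parameter. The order $n$ is optimal. With no division and no parameter, $2^{O(\sqrt n)}$ operations give the determinant, the adjugate and all characteristic coefficients of every element. The construction also yields division-free circuits of size $O(N^\omega)$ and depth $O(\log^2N)$ for the characteristic polynomial of an $N\times N$ matrix, as conjectured by Berkowitz.

## 1. Introduction

### 1.1 Previous results

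Let $n=p+q\ge1$, $m=\lceil n/2\rceil$ and $N=2^m$. The algebra $\mathbb C\otimes C\ell_{p,q}$ is $M_N(\mathbb C)$ for even $n$, and $M_{N/2}(\mathbb C)\oplus M_{N/2}(\mathbb C)\subset M_N(\mathbb C)$ for odd $n$. The trace is $N\langle\cdot\rangle_0$, where $\langle\cdot\rangle_k$ denotes projection onto grade $k$. Write the characteristic polynomial of $U\in C\ell_{p,q}$ as
$$\lambda^N-C_1\lambda^{N-1}-\dots-C_N .$$
The main theorem of Shirokov [1, Theorem 4] is the recursion
$$U_{(1)}=U,\qquad C_k=\tfrac Nk\langle U_{(k)}\rangle_0,\qquad U_{(k+1)}=U(U_{(k)}-C_k),\tag{1}$$
together with an equivalent form using Bell polynomials. It gives $\operatorname{Det}U=-C_N$, $\operatorname{Adj}U=C_{N-1}-U_{(N-1)}$ and $U^{-1}=\operatorname{Adj}U/\operatorname{Det}U$. It works entirely inside the algebra and uses $N-1$ geometric products.

Short formulas are known for $n\le5$ [2] and $n=6$ [3]. Hitzer and Sangwine [4] and Abdulkhaev and Shirokov [5] reduce odd $n$ to $n-1$, which covers $n=7$. Prodanov [6] shortens the computation for elements that involve few generators or have a minimal polynomial of low degree. To my knowledge, all previous formulas for general elements in arbitrary dimension use $\Omega(2^{n/2})$ operations.

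For matrices, the closest results are the following.

- Kaltofen and Pan [7] give a randomized algorithm with divisions. It uses $O(\log N)$ matrix products and $N^{2+o(1)}$ further operations on individual entries.
- Villard [8] recently computed the characteristic polynomial without divisions in $O(N^\omega)$ operations on entries. He leaves open the conjecture of Berkowitz [9] that this size, up to logarithmic factors, is attainable with depth $O(\log^2N)$; see [8, §1].

Neither gives a short formula inside the algebra, because of the many operations on entries.

### 1.2 New results

A *program* is a fixed sequence of instructions, without branching. It starts from its inputs and the constants $1,e_1,\dots,e_n$. Each instruction forms one of the following from earlier values:

- a geometric product of two values;
- a rational linear combination of two values;
- a conjugate in the sense of [1], that is, a change of sign of some grades.

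The *length* is the total number of instructions. Products with a generator or with a computed scalar are counted. Recursion (1) has length $\Theta(2^{n/2})$.

We output the $N$ coefficients as one multivector. Put $\gamma_j=e_1e_2\cdots e_{2j-1}$ for $1\le j\le m$. For $k=\sum_jk_j2^{j-1}$ with $k_j\in\{0,1\}$, put $\Gamma_k=\prod_j\gamma_j^{k_j}$. Up to sign, the $\Gamma_k$ are distinct basis blades. So the coefficients are, up to known signs, coordinates of
$$\Phi(U)=\sum_{k=0}^{N-1}C_{k+1}\Gamma_k .$$

**Theorem 1.** For all $p,q$ there is a program of length $O(n)$, with inputs $U\in C\ell_{p,q}$ and $\tau\in\mathbb R$, that outputs scalars $\delta,\delta'$ and
$$\delta\operatorname{Det}U,\qquad \delta\operatorname{Adj}U,\qquad \delta'\Phi(U).$$
Here $\delta,\delta'$ are polynomials over $\mathbb Q$, of degree $2^{O(n)}$, in $\tau$ and the coordinates of $U$. For every invertible $U$, the polynomial $\delta(U,\cdot)$ is nonzero. If the minimal polynomial of $U$ has degree $N$, which is the generic case, then $\delta'(U,\cdot)$ is nonzero.

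Thus $U^{-1}=(\delta\operatorname{Adj}U)/(\delta\operatorname{Det}U)$ for every invertible $U$ and all but $2^{O(n)}$ values of $\tau$. A random integer with $O(n)$ bits works with high probability. The single value $\tau=\pi$ works for all invertible $U$ with algebraic coordinates.

**Theorem 2.** For all $p,q$ there is a program of length $2^{O(\sqrt n)}$ that outputs $\operatorname{Det}U$, $\operatorname{Adj}U$ and $\Phi(U)$ for every $U\in C\ell_{p,q}$.

The next theorem counts operations on coordinates. Call $\omega>2$ *admissible* for a commutative ring $K$ if $r\times r$ matrices over $K$ can be multiplied by bilinear circuits of size $O(r^\omega)$ and depth $O(\log 2r)$. By recursion on a fixed bilinear algorithm, every number above the exponent of matrix multiplication is admissible.

**Theorem 3.** Let $\omega$ be admissible for $K$. The characteristic polynomial of an $N\times N$ matrix over $K$ has division-free circuits of size $O(N^\omega)$ and depth $O(\log^2N)$. For $K=\mathbb R$, all $C_k$ and all coordinates of $\operatorname{Adj}U$ have division-free circuits of size $O(2^{\omega n/2})$ and depth $O(n^2)$.

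The size bound is Villard's. The simultaneous depth bound is new, and it proves Berkowitz's conjecture.

The following lower bounds show that Theorem 1 has optimal order, and that (1) cannot be shortened with its own operations.

**Theorem 4.** Suppose a program contains $\ell$ geometric products.

(a) If it outputs $\delta\operatorname{Det}U$ for a nonzero scalar polynomial $\delta$, then $\ell\ge\lceil n/2\rceil$.

(b) If its only input is $U$ and it outputs $C_1,\dots,C_N$ as separate scalars, then $\ell\ge N-1$.

(c) Suppose that, like (1), it uses only $U$, $1$, products, linear combinations and $\langle\cdot\rangle_0$. If it outputs $F$ and a scalar $a\not\equiv0$ with $UF=a$, then $\ell\ge N-1$.

Unlike (1), our programs contain the generators. For generic $U$ these can be removed.

**Corollary 5.** Allow complex scalars, $n$ square roots of scalars and $n$ divisions by scalars. For $U$ outside a proper algebraic subset, the computations of $\operatorname{Det}U$ and $\operatorname{Adj}U$ in Theorems 1 and 2 can be made basis-free, with the same length bounds.

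I do not know whether a program of subexponential length can be at once basis-free, division-free and valid for all $U$. The bounds are asymptotic and concern exact arithmetic.

The idea behind the upper bounds is as follows. A multivector has about $N^2$ coordinates, but each step of (1) extracts only one number. We keep whole sequences of numbers inside one multivector and process them together.

## 2. Matrix programs

### 2.1 Reduction to matrices

If $n$ is odd, adjoin a generator $e_{2m}$ with square $1$. Let $\mathcal A$ be the complexified Clifford algebra on $e_1,\dots,e_{2m}$. An element of $\mathcal A$ is stored as two elements of $C\ell_{p,q}$ if $n$ is even, and as four if $n$ is odd. For odd $n$ we use the grade involution:
$$(X+Ye_{2m})(X'+Y'e_{2m})=XX'+Y\widehat{Y'}+(XY'+Y\widehat{X'})e_{2m}.$$
So a product or a $\mathbb Q(\mathrm i)$-linear combination in $\mathcal A$ costs $O(1)$ instructions.

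Choose $f_j\in\{e_j,\mathrm ie_j\}$ with $f_j^2=1$, and define the Jordan–Wigner elements
$$\zeta_j=\mathrm if_{2j-1}f_{2j},\qquad \xi_j=\zeta_1\cdots\zeta_{j-1}f_{2j-1}\qquad(1\le j\le m).$$
They square to $1$, we have $\xi_j\zeta_j=-\zeta_j\xi_j$, and all other pairs commute. Hence there is a homomorphism $M_2(\mathbb C)^{\otimes m}\to\mathcal A$ that sends $E_{01}+E_{10}$ and $E_{00}-E_{11}$ in the $j$th factor to $\xi_j$ and $\zeta_j$. It is an isomorphism, by simplicity and dimension. We identify $\mathcal A=M_N(\mathbb C)$. The $4m$ *local units* $E^{(j)}_{\alpha\beta}$, which are the matrix units of the factors, cost $O(m)$ instructions in total.

Every nonscalar basis blade of $\mathcal A$ anticommutes with some generator, so $\operatorname{tr}=N\langle\cdot\rangle_0$. By Newton's identities, the characteristic polynomial of the matrix $U$ is the one in §1.1. Its adjugate is therefore $\operatorname{Adj}U$.

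A *matrix program* uses products and $\mathbb Q(\mathrm i)$-linear combinations in $M_N(\mathbb C)$, starting from its inputs and the local units. A matrix program of length $\ell$ thus gives a program of length $O(\ell+n)$.

Let $u_0,u_1,\dots$ be the standard basis vectors, with the $j$th binary digit of the index belonging to the $j$th factor. We store a scalar $c$ as $cI$, a column $x$ as $xu_0^{\mathsf T}$, and a row $y$ as $u_0y$. Any matrix unit $u_ku_l^{\mathsf T}$ is a product of $m$ local units.

### 2.2 Three tools

Regard a matrix as an array indexed by $2m$ bits.

**Lemma 6.** A linear map over $\mathbb Q(\mathrm i)$ that acts on $\nu$ of the index bits, and as the identity on the others, has a matrix program of length $2^{O(\nu)}$.

*Proof.* The map is $\psi\otimes\mathrm{id}$, where $\psi$ is a linear endomorphism of a product of at most $\nu$ factors $M_2$. Such a $\psi$ is a linear combination of the at most $16^\nu$ maps $X\mapsto EXE'$, where $E,E'$ are matrix units of that product. ∎

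The blade $\gamma_j$ is a scalar multiple of $\xi_j$, so it lies in the $j$th factor. Apply in each factor a map with $E_{00}\mapsto I$ and $E_{10}\mapsto\gamma_j$. In $O(m)$ steps this turns the column $(C_1,\dots,C_N)^{\mathsf T}$ into $\Phi(U)$. It also turns $cu_0u_0^{\mathsf T}$ into $cI$, so any one entry of a matrix can be extracted as a scalar in $O(m)$ steps.

The next lemma is the Baur–Strassen argument [10].

**Lemma 7.** If a matrix program of length $\ell$ computes a scalar $f(A)$, then one of length $O(\ell)$ computes the matrix $\nabla f$ defined by $df=\operatorname{tr}(\nabla f\,dA)$. In particular, this applies to $\nabla\det=\operatorname{adj}$.

*Proof.* Go backwards through the program, maintaining an identity $df=\sum_W\operatorname{tr}(W^*dW)$ over the values $W$ not yet eliminated. Initially $W^*=I/N$ for the output and $W^*=0$ otherwise. To eliminate $W=XY$, add $YW^*$ to $X^*$ and $W^*X$ to $Y^*$. To eliminate $W=\alpha X+\beta Y$, add $\alpha W^*$ and $\beta W^*$ respectively. At the end $A^*=\nabla f$. ∎

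Finally, let $T$ be a square Toeplitz matrix over any ring. Let $w$ be the last basis vector, and let $Z$ be the shift with $Zu_k=u_{k+1}$ and $Zw=0$. The matrices $ZT$ and $TZ$ agree outside the first row and last column. Hence
$$ZT-TZ=g_1h_1+g_2h_2,\tag{2}$$
where
$$g_1=ZTw,\qquad h_1=w^{\mathsf T},\qquad g_2=-u_0,\qquad h_2=u_0^{\mathsf T}TZ .$$

## 3. Proof of Theorem 1

In this section, *short* means computable by a matrix program of length $O(m)$. The reduction to Toeplitz determinants follows Wiedemann [11] and Kaltofen and Pan [7]. The main new step is Lemma 8.

### 3.1 Building blocks

The sum
$$\Sigma(A,X,B)=\sum_{k=0}^{N-1}A^kXB^k$$
is short: repeat $(A,X,B)\leftarrow(A^2,\,X+AXB,\,B^2)$ $m$ times. This is the usual Krylov doubling [12].

The following matrices are short:
$$Z=\sum_jE^{(j)}_{10}\prod_{l<j}E^{(l)}_{01},\qquad J=\prod_j\xi_j,$$
$$\Theta=\operatorname{diag}(k)=\sum_j2^{j-1}E^{(j)}_{11},\qquad D_x=\operatorname{diag}(x^k)=\prod_j\big(E^{(j)}_{00}+x^{2^{j-1}}E^{(j)}_{11}\big).$$
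Here $0\le k<N$, $x$ is a scalar input, and $J$ reverses the order of the basis. Likewise $Z^{\mathsf T}$ is short. So are the Krylov matrices
$$\mathsf K(A,g)=\sum_kA^kg\,u_k^{\mathsf T}=\Sigma(A,gu_0^{\mathsf T},Z^{\mathsf T}),\qquad \mathsf O(h,A)=\sum_ku_k\,hA^k=\Sigma(Z,u_0h,A).$$

Put $\Delta=\Theta+I$. Then
$$\Sigma(\Theta Z,u_0u_0^{\mathsf T},Z^{\mathsf T})=\operatorname{diag}(k!),\qquad \Sigma(Z^{\mathsf T}\Delta,ww^{\mathsf T},Z)=\operatorname{diag}\big(N!/(k+1)!\big).$$
The product of these two matrices is $N!\,\Delta^{-1}$, so $\Delta^{-1}$ is short.

### 3.2 Toeplitz determinants

**Lemma 8.** The determinant of an $N\times N$ Toeplitz matrix $T$ is short.

*Proof.* Put $\Lambda=Z^{\mathsf T}\Theta$, so that $\Lambda u_k=ku_{k-1}$. Then $\Lambda Z-Z\Lambda=I-Nww^{\mathsf T}$. Therefore, for every matrix $W$,
$$\operatorname{tr}W=Nw^{\mathsf T}Ww+\operatorname{tr}\big(\Lambda(ZW-WZ)\big).$$
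Take $W=T^k$ and use $ZT^k-T^kZ=\sum_{i+j=k-1}T^j(ZT-TZ)T^i$. By (2),
$$p_k:=\operatorname{tr}T^k=Nw^{\mathsf T}T^kw+\sum_{i+j=k-1}\ \sum_{s=1}^2h_sT^i\Lambda T^jg_s .$$
For $k\le N$, the inner sum is the $(i,j)$ entry of the short matrix
$$G=\sum_{s=1}^2\mathsf O(h_s,T)\,\Lambda\,\mathsf K(T,g_s).$$
Moreover $\Sigma(Z,G,Z)u_0=\sum_{i+j<N}G_{ij}u_{i+j}$. So all $N$ power traces are obtained at once:
$$\mathbf p:=(p_1,\dots,p_N)^{\mathsf T}=N\,\mathsf O(w^{\mathsf T},T)\,Tw+\Sigma(Z,G,Z)u_0 .$$

Write $\det(I-zT)=1+\sum_kc_kz^k$ and $\mathbf c=(c_1,\dots,c_N)^{\mathsf T}$. As in Csanky's algorithm [13], Newton's identities $kc_k+\sum_{l=1}^{k-1}p_{k-l}c_l=-p_k$ form a triangular system:
$$(\Delta+\Pi)\mathbf c=-\mathbf p,\qquad \Pi=Z\,\mathsf K(Z,\mathbf p).$$
Since $\Pi$ is strictly lower triangular,
$$\mathbf c=-\Sigma(-\Delta^{-1}\Pi,I,I)\,\Delta^{-1}\mathbf p .$$
Finally $\det T=c_N$, because $N$ is even. ∎

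### 3.3 General matrices

Put $S=\Sigma(Z,I,I)=(I-Z)^{-1}$. Then $P=\mathsf K(ZS,Su_0)$ is the Pascal matrix $\big(\binom ij\big)$, which has determinant $1$. For scalar inputs $x,y,z$ put
$$B=AD_xPD_y,\qquad v=v(z)=(1,z,\dots,z^{N-1})^{\mathsf T}.$$
Both $v=D_zSu_0$ and $v^{\mathsf T}=w^{\mathsf T}SD_z$ are short. For $s=0,1$, the matrix
$$T_s=\mathsf O(v^{\mathsf T},B)\,B^s\,\mathsf K(B,v)\,J$$
has entries $v^{\mathsf T}B^{N-1+s+i-j}v$, so it is Toeplitz. By Lemma 8, the scalars
$$a=\det T_1,\qquad b=(xy)^{N(N-1)/2}\det T_0$$
are short. Multiplicativity of the determinant, followed by differentiation in $A$, gives
$$a=b\det A,\qquad b\nabla a-a\nabla b=b^2\operatorname{adj}A .$$
By Lemma 7, the three quantities $b^2$, $b^2\det A$ and $b^2\operatorname{adj}A$ are short.

**Lemma 9.** For every invertible $A$, the polynomial $b$ in $x,y,z$ is nonzero.

*Proof.* We choose $x$, $y$ and $z$ in turn. Write $[r]=\{0,\dots,r-1\}$, and let $\|R\|$ be the sum of the elements of a set $R$.

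By Cauchy–Binet, the leading principal $r\times r$ minor of $A'=AD_xP$ is
$$\sum_{|R|=r}\det A_{[r],R}\;\det P_{R,[r]}\;x^{\|R\|}.$$
Each $\det P_{R,[r]}$ is a nonzero multiple of a Vandermonde determinant with distinct nodes. The sets $R$ with $\det A_{[r],R}\ne0$ are the column bases of a matrix of rank $r$. The column weights are distinct, so exactly one basis minimizes $\|R\|$, namely the greedy one. Hence the minor is a nonzero polynomial. Fix $x\ne0$ for which all $N$ leading principal minors are nonzero.

The coefficient of $\lambda^{N-r}$ in $\det(\lambda I-A'D_y)$ is $\pm\sum_{|R|=r}\det A'_{R,R}\,y^{\|R\|}$. Its order at $y=0$ is exactly $\binom r2$. By the Newton polygon, the eigenvalues have the distinct $y$-adic valuations $0,1,\dots,N-1$. So the discriminant is a nonzero polynomial in $y$. Fix $y\ne0$ for which $B$ has distinct eigenvalues.

The matrix $\mathsf K(B,v)$ is singular only if a left eigenvector of $B$ annihilates $v$. There are finitely many left eigenvectors up to scale, and each pairs with $v(z)$ to give a nonzero polynomial in $z$. The same argument with right eigenvectors applies to $\mathsf O(v^{\mathsf T},B)$. So $\det T_0\neq0$ for all but finitely many $z$. ∎

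For the characteristic coefficients, take a fourth scalar input $\sigma$ and put $W=\mathsf K(A,v(\sigma))J$. By Cayley–Hamilton,
$$W(C_1,\dots,C_N)^{\mathsf T}=A^Nv(\sigma).$$
Multiply by the short matrix $b(W)^2\operatorname{adj}W$. This shows that $b'=b(W)^2\det W$ and $b'\,(C_1,\dots,C_N)^{\mathsf T}$ are short. By §2.2, so is $b'\Phi$.

If the minimal polynomial of $A$ has degree $N$, all its eigenspaces are lines. The last paragraph of the proof of Lemma 9 then shows that $W$ is invertible for some $\sigma$. By Lemma 9, $b'$ is a nonzero polynomial in $x,y,z,\sigma$.

The program has length $O(m)$, so all degrees are less than some power of two $E=2^{O(m)}$. Substitute
$$(x,y,z,\sigma)=(\tau,\tau^E,\tau^{E^2},\tau^{E^3}).$$
This costs $O(m)$ squarings and keeps nonzero polynomials nonzero.

Now take $A=U$ and translate into $C\ell_{p,q}$ by §2.1. The real and imaginary parts of $b$ and $b'$ are stored separately, so we can multiply the outputs by the complex conjugates of $b^2$ and $b'$. This gives Theorem 1 with $\delta=|b|^4$ and $\delta'=|b'|^2$. ∎

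## 4. A division-free computation in few rounds

### 4.1 Villard's sequences

The construction in this subsection is due to Villard [8]. We include the proof.

Let $K$ be a commutative ring and $A\in M_N(K)$. Let $\Omega_r$ be the cyclic shift $u_k\mapsto u_{k+1\bmod r}$, and put $L=(I-tA)\Omega_N$.

At *level* $i\in\{0,\dots,m\}$ put $d=2^i$ and $r=N/d$. Let $X$ have the rows $u_{\alpha d+d-1}^{\mathsf T}$ and let $Y$ have the columns $u_{\alpha d}$, for $0\le\alpha<r$. Define
$$H_k=XL^kY\in M_r(K[t]),\qquad H=\sum_{k\ge0}H_kz^k,\qquad T=(H_{d-1+k-l})_{0\le k,l<d}.$$

**Lemma 10.**

(a) We have $\deg_tH_k\le k$. The $(\alpha,\beta)$ entry of $H_k$ at level $i+1$ is its $(2\alpha+1,2\beta)$ entry at level $i$.

(b) We have $T\equiv I\pmod t$, so $T$ is invertible over $K[[t]]$.

(c) Define $Q=\sum_{l=0}^dQ_lz^l$ by $Q_0=I$ and
$$\begin{pmatrix}Q_1\\ \vdots\\ Q_d\end{pmatrix}=-T^{-1}\begin{pmatrix}H_d\\ \vdots\\ H_{2d-1}\end{pmatrix}.\tag{3}$$
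Then $HQ$ has degree less than $d$ in $z$, and $Q\equiv I-z^d\Omega_r\pmod t$.

(d) At level $m$ we have $Q_N=-\det(I-tA)$.

*Proof.* Part (a) follows from the definitions. Modulo $t$ we have $H_{d-1+cd}=\Omega_r^c$ for $c\ge0$, and all other $H_k$ vanish. This gives (b) and the congruence in (c).

Write $T=\mathcal O\mathcal C$, where $\mathcal O$ has block rows $XL^k$ and $\mathcal C$ has block columns $L^{d-1-l}Y$. Both are $N\times N$, so both are invertible by (b). Equation (3) says that $\mathcal O\sum_lL^{d-l}YQ_l=0$. Hence $\sum_lL^{d-l}YQ_l=0$. Multiplying by $XL^{k-d}$ gives $\sum_lH_{k-l}Q_l=0$ for all $k\ge d$. This proves (c).

At level $m$ the blocks are scalars. By Cayley–Hamilton, the coefficients of $\det(I-zL)$ satisfy (3), so $Q=\det(I-zL)$. Since $N$ is even, $Q_N=\det L=-\det(I-tA)$. ∎

### 4.2 Overlapping the levels

We invert $T$ by Newton's iteration on a compressed representation, a standard technique [14]. Villard [8] mentions an unpublished variant, communicated by M. Giesbrecht, that also does this. The additional point here is that a level need not wait for the previous level to finish.

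Regard $T$ as a $d\times d$ Toeplitz matrix over $M_r(K[[t]])$, and put $R=T^{-1}$. Let $\mathsf L(x)$ be the lower triangular Toeplitz matrix with first column $x$, and $\mathsf U(y)$ the upper triangular one with first row $y$. Since $ZZ^{\mathsf T}=I-u_0u_0^{\mathsf T}$,
$$R-ZRZ^{\mathsf T}=Ru_0u_0^{\mathsf T}+R(ZT-TZ)RZ^{\mathsf T}.$$
Apply $W\mapsto\sum_{k<d}Z^kW(Z^{\mathsf T})^k$ and use (2). The left side telescopes, and we get
$$R=\mathsf L(Ru_0)+\sum_{s=1}^2\mathsf L(Rg_s)\,\mathsf U(h_sRZ^{\mathsf T}).\tag{4}$$
So $R$ is determined by the five vectors
$$Ru_0,\quad Rg_1,\quad Rg_2,\quad h_1R,\quad h_2R.\tag{5}$$

By a *rearrangement* of a matrix polynomial we mean shifting or reversing exponents, discarding the exponents outside an interval, or taking the submatrix in Lemma 10(a). Multiplying a Toeplitz matrix by a row or a column takes one polynomial product in $z$ and $O(1)$ rearrangements.

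**Proposition 11.** The polynomial $\det(I-tA)$ can be computed from $I+zL$ and constants $z^k\Omega_r^c$, $0\le c\le3$, by a set of tasks with the following properties.

- There are $i+2$ tasks at level $i$.
- Each consists of $O(1)$ sums, rearrangements and products of $r\times r$ matrices over $K[z,t]$. The factors have degree less than $4d$ in each variable.
- The tasks form $2m+2$ rounds, and each uses only results of earlier rounds.

*Proof.* For $1\le j\le i+2$, task $(i,j)$ computes the remainders modulo $t^{2^j}$ of the following objects at level $i$:
$$\text{the vectors (5)},\qquad Q,\qquad V=Q^{-1}\bmod z^{4d},\qquad H\bmod z^{4d}.$$
It has two inputs.

The first input is $H$ modulo $(z^{2d},t^{2^j})$.

- For $i=0$, this is $I+zL$.
- For $i\ge1$ and $j\le i+1$, it is a submatrix of an output of task $(i-1,j)$, by Lemma 10(a).
- For $i\ge1$ and $j=i+2$, use task $(i-1,i+1)$. It gives $H_0,\dots,H_{2d-1}$ modulo $t^{2d}$, hence exactly, since $\deg_tH_k\le k$.

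The second input is a pair $R',V'$, congruent to $R,V$ modulo $t^{2^{j-1}}$. For $j=1$ take $R'=I$ and $V'=\sum_{c=0}^3z^{cd}\Omega_r^c$. For $j>1$ use task $(i,j-1)$, with $R'$ defined by substituting its five vectors into (4).

The task works modulo $t^{2^j}$. The first input supplies $T$, the vectors $g_s,h_s$, and the column in (3). Since
$$R-(2R'-R'TR')=(R-R')T(R-R')\equiv0,$$
we can apply $R$ to a row or column with $O(1)$ Toeplitz products. This gives the vectors (5) and $Q$. Then, modulo $z^{4d}$,
$$V\equiv2V'-V'QV',\qquad H\equiv(HQ\bmod z^d)\,V.$$
The second congruence follows from Lemma 10(c), and its right side needs only $H\bmod z^d$.

Place task $(i,j)$ in round $i+j$. All its inputs come from earlier rounds. Task $(m,m+2)$ gives $Q_N$ modulo $t^{4N}$, which determines $\det(I-tA)$ by Lemma 10(d). ∎

### 4.3 Proof of Theorem 3

Padding $A$ with zeros does not change $\det(I-tA)$, so we may assume that its size is a power of two.

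Cantor and Kaltofen [15] multiply polynomials of degree less than $h$ over any ring, without divisions, in size $O(h\log h\log\log h)$ and depth $O(\log h)$. Run a bilinear matrix multiplication circuit on polynomial entries. Use their algorithm, after Kronecker substitution, for its single layer of products. A task at level $i$ then has size $O(r^\omega d^2(i+1)^2)$ and depth $O(m)$.

By Proposition 11, the total depth is $O(m^2)$. The total size is
$$O\Big(N^\omega\sum_{i\ge0}(i+2)^3\,2^{-(\omega-2)i}\Big)=O(N^\omega).$$

For the Clifford algebra, the basis blades are the monomials $\prod_j\xi_j^{\alpha_j}\zeta_j^{\beta_j}$, up to factors $\pm1,\pm\mathrm i$. So the matrix of $U$ is obtained from its coordinates by relabelling, scaling, and applying the $m$th tensor power of a $4\times4$ matrix. This takes size $O(mN^2)$ and depth $O(m)$.

Finally, $d\operatorname{Det}U=N\langle\operatorname{Adj}U\,dU\rangle_0$. So the coordinates of $\operatorname{Adj}U$ are $\pm1/N$ times the partial derivatives of $\operatorname{Det}U$. By Kaltofen and Singer [16], all first partial derivatives of a circuit can be computed with a constant-factor increase in both size and depth. ∎

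## 5. Proof of Theorem 2

We carry out Proposition 11 by a matrix program. The difficulty is to simulate a commutative polynomial product, with about $N^2$ coefficients, by few products in $M_N$.

Put $s=\lceil\sqrt m\,\rceil$ and $m'=m+3s+6$. Call an operation *cheap* if it has a matrix program of length $2^{O(s)}$. A sequence of $2^{O(s)}$ cheap operations is cheap, and $m^{O(1)}\le2^{O(s)}$.

Store an element of $M_2^{\otimes m'}$ as a block matrix of order $2^{m'-m}$ over $M_N$. Sums, products and local units of this larger algebra are cheap.

An array indexed by at most $2m'$ bits is stored as an element of this algebra, with zero entries wherever an unused index bit is nonzero. By Lemma 6, the following operations are cheap, provided at most $2m'$ bits are in use:

1. Applying a rational linear map that replaces $O(s)$ index bits by $O(s)$ index bits.
2. Permuting the index bits, which takes $O(m)$ transpositions.
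3. Multiplying two arrays regarded as square matrices of order at most $2^{m'}$. For this, move the row and column bits into position and take one product.

Store a matrix polynomial as its array of coefficients, with exponents written in binary. A partial map of index sets induces a linear map of arrays. Adding a constant to an exponent, or comparing it with a constant, can be done bit by bit with one carry bit. Reversal complements bits and shifts. The submatrix in Lemma 10(a) fixes two bits. So all rearrangements are cheap. The constants $z^k\Omega_r^c$ and the input $I+zL$ are also cheap, since $\Omega_r=Z+u_0w^{\mathsf T}$ in order $r$.

It remains to treat products. Strassen [17] showed that a matrix product can simulate almost quadratically many independent scalar products. We need a version in which the encoding is cheap as well. It combines the matrix representation of differential operators [18] with Bini's interpolation [19].

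**Lemma 12.** Let $rd=N$. Multiplying two $r\times r$ matrices over $\mathbb C[z,t]$, of degree less than $4d$ in each variable, is cheap.

*Proof.* Put $h=2^s$. Let $\mathcal P_c$ be the space of polynomials of degree less than $c$ in each of $z,t$.

*One digit.* For rational $\varepsilon\neq0$, define a linear map by $\operatorname{op}(z^it^j)=z^i(\varepsilon\,d/dz)^j$. Leibniz's rule gives $\operatorname{op}(f)\operatorname{op}(g)=\operatorname{op}(f\star g)$, where
$$f\star g=\sum_{l\ge0}\frac{\varepsilon^l}{l!}\,(\partial_t^lf)(\partial_z^lg).$$
For $f,g\in\mathcal P_h$, this lies in $\mathcal P_{2h}$. As a polynomial in $\varepsilon$, it has degree less than $h$ and constant term $fg$.

Let $\mu_\varepsilon(f)\in M_{4h}$ be the matrix of $\operatorname{op}(f)$ on polynomials in $z$ of degree less than $4h$, with higher terms dropped. When $\mu_\varepsilon(f)\mu_\varepsilon(g)$ is applied to $1,z,\dots,z^{2h-1}$, no term is dropped. A differential operator of order less than $2h$ is determined by its values on these monomials. Hence there is a rational linear map $\pi_\varepsilon:M_{4h}\to\mathcal P_{2h}$ such that
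$$\pi_\varepsilon\big(\mu_\varepsilon(f)\mu_\varepsilon(g)\big)=f\star g\qquad(f,g\in\mathcal P_h).\tag{6}$$

*All digits.* Put $k=\lceil\log_2(4d)/s\rceil$, so that $k\le s+2$. Write the exponents in base $h$, using new variables $z_l,t_l$ for $z^{h^l},t^{h^l}$, where $0\le l<k$. The two inputs become elements $F,G\in M_r\otimes\mathcal P_h^{\otimes k}$.

Apply $\mu_\varepsilon$ to each of the $k$ factors, multiply in $M_r\otimes M_{4h}^{\otimes k}$, and apply $\pi_\varepsilon$ to each factor. These are operations of types 1–3. They fit in the available space, because
$$\log_2r+k(s+2)\le m+2+s+2k\le m'.$$
By (6) and multilinearity, the result is a polynomial in $\varepsilon$ of degree less than $kh$, with constant term $FG$. Compute it at $\varepsilon=1,\dots,kh$. A fixed rational linear combination of these values is $FG$.

*Carries.* It remains to substitute $z_l=z^{h^l}$ and $t_l=t^{h^l}$. Each exponent $j_l$ in $FG$ is at most $2h-2$. For $l=0,\dots,k-2$ in turn, apply the map of indices
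$$(j_l,j_{l+1})\mapsto\big(j_l\bmod h,\ j_{l+1}+\lfloor j_l/h\rfloor\big).$$
Do this for both families of variables. All digits stay below $2h$, so each step is of type 1. The result is the product, with exponents in binary. ∎

Proposition 11 has $O(m^2)$ tasks. So the coefficient array of
$$Q_N=-\det(I-tA)=-1+\sum_{k=1}^NC_kt^k$$
is cheap, for every $A\in M_N(\mathbb C)$. Rearrange it into the column $(C_1,\dots,C_N)^{\mathsf T}$, stored in one block $M_N$. By §2.2 we obtain $\Phi$ and the scalar $\det A=-C_N$. Lemma 7 gives $\operatorname{adj}A$. Take $A=U$ and translate by §2.1. The resulting program has length $2^{O(s)}=2^{O(\sqrt n)}$. ∎

## 6. Lower bounds and the basis-free form

### Proof of Theorem 4

(a) A product at most doubles the largest degree in $U$ reached so far, and the other instructions do not increase it. The output has degree at least $N=2^m$. So $\ell\ge m$.

(b) Let $s_0=\langle U\rangle_0$, and let $s_1,\dots,s_\ell$ be the scalar parts of the products. By induction, the scalar part of every value lies in the real span of $1,s_0,\dots,s_\ell$. The polynomials $1,C_1,\dots,C_N$ are nonzero and homogeneous of different degrees, hence linearly independent. So $\ell+2\ge N+1$.

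(c) Treat the coordinates of $U$ as indeterminates and put $\mathbb F=\mathbb R(s_0,\dots,s_\ell)$. By induction, every value is a polynomial in $U$ over $\mathbb F$, and its scalar part lies in $\mathbb F$. Write $F=f(U)$ with $f\in\mathbb F[\lambda]$. The polynomial $\lambda f(\lambda)-a$ is nonzero and annihilates $U$. So all eigenvalues of $U$, and hence all $C_k$, are algebraic over $\mathbb F$.

The $C_k$ are algebraically independent, because the complexified algebra in §1.1 contains all diagonal matrices. Comparing transcendence degrees gives $N\le\ell+1$. ∎

### Proof of Corollary 5

In the complexified algebra, §2.1 works with any vectors $f_1,\dots,f_n$ that anticommute and square to $1$. We construct such vectors from $U$ by the Lanczos process.

Put $v=\langle U\rangle_1$ and $B=\langle U\rangle_2$. Grade projections are linear combinations of conjugations, so these cost $O(1)$ instructions. The map $\mathcal Sx=\frac12(Bx-xB)$ preserves vectors, and it is skew for the form $(x,y)=\frac12(xy+yx)$. Starting from $f_0=0$ and $w_1=v$, put
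$$\alpha_j=\sqrt{w_j^2},\qquad f_j=w_j/\alpha_j,\qquad w_{j+1}=\mathcal Sf_j+\alpha_jf_{j-1},$$
with any choice of square roots.

Suppose $f_1,\dots,f_j$ are orthonormal. For $i<j$ we have $\mathcal Sf_i=\alpha_{i+1}f_{i+1}-\alpha_if_{i-1}$. By skewness, $(\mathcal Sf_j,f_i)$ equals $-\alpha_j$ for $i=j-1$ and vanishes for every other $i$ with $1\le i\le j$. So $w_{j+1}$ is orthogonal to $f_1,\dots,f_j$.

Also, $w_j$ is a nonzero multiple of $\mathcal S^{j-1}v$ plus a combination of $v,\dots,\mathcal S^{j-2}v$. So $\alpha_j\ne0$ exactly when the Gram determinant $G_j$ of $v,\mathcal Sv,\dots,\mathcal S^{j-1}v$ is nonzero. The process therefore succeeds whenever $G_1\cdots G_n\ne0$.

This polynomial in $U$ is not identically zero. Indeed, for $v=e_1$ and $B=\sum_{j<n}e_je_{j+1}$, the vectors $v,\dots,\mathcal S^{j-1}v$ span the nondegenerate space generated by $e_1,\dots,e_j$.

The process takes $O(n)$ instructions and uses no generator. Now run the matrix programs of §3 or §5 with the frame $f_1,\dots,f_n$. The program of §5 returns $\operatorname{Det}U$ and $\operatorname{Adj}U$. The program of §3 returns both multiplied by $b^2$, together with $b^2$ itself. For invertible $U$, Lemma 9 shows that this factor is nonzero for all but $2^{O(n)}$ values of $\tau$. ∎

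## References

1. D. S. Shirokov, On computing the determinant, other characteristic polynomial coefficients, and inverse in Clifford algebras of arbitrary dimension, *Comput. Appl. Math.* 40 (2021); arXiv:2005.04015.
2. P. Dadbeh, Inverse and determinant in 0 to 5 dimensional Clifford algebra, arXiv:1104.0067.
3. A. Acus, A. Dargys, The inverse of a multivector: beyond the threshold $p+q=5$, *Adv. Appl. Clifford Algebras* 28 (2018).
4. E. Hitzer, S. J. Sangwine, Construction of multivector inverse for Clifford algebras over $2m+1$-dimensional vector spaces from multivector inverse for Clifford algebras over $2m$-dimensional vector spaces, *Adv. Appl. Clifford Algebras* 29 (2019).
5. K. Abdulkhaev, D. Shirokov, Explicit formula for inverse and determinant in geometric algebras over odd-dimensional vector spaces, arXiv:2606.23259.
6. D. Prodanov, Computation of minimal polynomials and multivector inverses in non-degenerate Clifford algebras, *Mathematics* 13 (2025), 1106; see also arXiv:2308.02291.
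7. E. Kaltofen, V. Pan, Processor efficient parallel solution of linear systems over an abstract field, *Proc. SPAA* (1991).
8. G. Villard, On computing the determinant over a ring, arXiv:2611.07786.
9. S. J. Berkowitz, On computing the determinant in small parallel time using a small number of processors, *Inform. Process. Lett.* 18 (1984).
10. W. Baur, V. Strassen, The complexity of partial derivatives, *Theoret. Comput. Sci.* 22 (1983).
11. D. Wiedemann, Solving sparse linear equations over finite fields, *IEEE Trans. Inform. Theory* 32 (1986).
12. W. Keller-Gehrig, Fast algorithms for the characteristic polynomial, *Theoret. Comput. Sci.* 36 (1985).
13. L. Csanky, Fast parallel matrix inversion algorithms, *SIAM J. Comput.* 5 (1976).
14. V. Y. Pan, *Structured Matrices and Polynomials*, Birkhäuser, 2001.
15. D. G. Cantor, E. Kaltofen, On fast multiplication of polynomials over arbitrary algebras, *Acta Inform.* 28 (1991).
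16. E. Kaltofen, M. F. Singer, Size efficient parallel algebraic circuits for partial derivatives, *IV International Conference on Computer Algebra in Physical Research*, World Scientific, 1991.
17. V. Strassen, Relative bilinear complexity and matrix multiplication, *J. Reine Angew. Math.* 375/376 (1987).
18. J. van der Hoeven, FFT-like multiplication of linear differential operators, *J. Symbolic Comput.* 33 (2002).
19. D. Bini, Relations between exact and approximate bilinear algorithms. Applications, *Calcolo* 17 (1980).
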